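\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remi}{Remark}

\newcommand{\X}{\mathbf X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\simp}{\partial_{\triangle}}
\newcommand{\visual}{\partial_{\infty}}
\newcommand{\Div}{\mathbf{Div}}
\newcommand{\hyp}{\mathcal H}
\newcommand{\gate}{\mathfrak g}
\newcommand{\brk}{\mathfrak b}
\long\def\Restate#1#2#3#4{\medskip\par\noindent
{\bf #1 \ref{#2} #3} {\it #4}\par\medskip}

\begin{document}
\title[Quadratic divergence, boundaries, and non-integer exponents]
{Cubulated groups: quadratic divergence, boundaries, and non-integer exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ act geometrically on a CAT(0) space $\X$. We first characterize at
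most quadratic divergence of $G$ in terms of its action on the boundary of
$\X$. In particular, one Tits component with finite orbit suffices, which
removes the auxiliary hypotheses from a criterion of Behrstock--Hagen. Second,
when $\X$ is a cube complex with a factor system, we show that at most
quadratic divergence, strong thickness of order at most 1, and the existence of
a component of the simplicial boundary with finite orbit are equivalent.
Finally, we show that the correspondence between thickness and divergence fails
at the next order. For each integer $q\geq3$ we construct a compact
nonpositively-curved square complex whose fundamental group is strongly
algebraically thick of order 2 and has divergence $r^{3-1/q}$. This answers
questions of Behrstock--Dru\c{t}u and Brady--Tran on the divergence of CAT(0)
groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

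\section*{Introduction}
This paper concerns the relationship between three invariants of a group acting
geometrically on a CAT(0) space or cube complex: its divergence, its order of
thickness, and its action on the components of the boundary. We give exact
criteria for quadratic divergence, and we use the same methods to find CAT(0)
groups whose divergence is a non-integer power.

Divergence measures the length of a detour around a ball. Gersten found CAT(0)
groups with quadratic divergence~\cite{Ger}, and every integer degree was later
realized by Macura~\cite{Mac} and by Behrstock--Dru\c{t}u~\cite{BD}. Thickness,
introduced in~\cite{BDM}, describes how a space is assembled from pieces of
linear divergence. Strong thickness of order $n$ bounds the divergence by
$r^{n+1}$~\cite{BD}. For right-angled Coxeter groups the two invariants
determine one another, by work of Levcovitz~\cite{Lev} that extends results of
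Dani--Thomas~\cite{DT}.

Throughout, the group $G$ is assumed not to be virtually cyclic.

\subsection*{Quadratic divergence and thickness}
Behrstock and Hagen related thickness of order 1 to the simplicial boundary
$\simp\X$ of a cocompact CAT(0) cube complex~\cite[Theorem~5.13]{BH}. They
assume that $\X$ is fully visible. Algebraic thickness of order 1 relative to
quasiconvex wide subgroups then yields an invariant component of $\simp\X$, and
such a component yields thickness of order at most 1. To deduce quadratic
divergence~\cite[Corollary~5.11]{BH}, they also require a finite family of
bounded subcomplexes whose stabilizers are quasiconvex and satisfy two
conditions on limit sets. Abbott--Behrstock--Russell proved the two thickness
implications for hierarchically hyperbolic groups~\cite[Theorem~1.2]{ABR}.
Neither theorem recovers information about the boundary from a quadratic bound
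on divergence.

Our first result is a necessary and sufficient condition that applies to every
CAT(0) group. Here $\visual\X$ carries the cone topology, $d_T$ is the Tits
metric, and $|g|$ is word length.

\Restate{Theorem}{thm:quadratic}{(Characterization of quadratic divergence).}{
Let $G$ act geometrically on a CAT(0) space $\X$. Then $G$ has at most
quadratic divergence if and only if, for all nonempty open
$U,V\subseteq\visual\X$, there exists $C$ such that $d_T(U,gV)\leq C|g|+C$ for
all $g\in G$.}

It follows that the divergence criterion of~\cite{BH} needs neither the cubical
structure, nor full visibility, nor the family of subcomplexes.

\Restate{Corollary}{cor:component}{}{
Let $G$ act geometrically on a CAT(0) space $\X$. If $G$ is strongly
algebraically thick of order at most 1, then some component of $\partial_T\X$
has finite $G$-orbit. If some component has finite $G$-orbit, then $G$ has at
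most quadratic divergence.}

For cube complexes with a factor system we prove the converse of the second
statement. This class includes the universal cover of every compact special
cube complex~\cite{BHS} and many others~\cite{HS}, although not all cocompact
cube complexes~\cite{She}.

\Restate{Theorem}{thm:thick}{(Characterization of strong thickness).}{
Let $G$ act geometrically on a CAT(0) cube complex $\X$ that has a factor
system. The following are equivalent:
\begin{enumerate}
\item $G$ has at most quadratic divergence.
\item $\X$ is strongly thick of order at most 1.
\item Some component of $\simp\X$ (equivalently, of $\partial_T\X$) has finite
$G$-orbit.
\end{enumerate}}

\begin{remi}
The factor system is used only to deduce (2) and (3) from (1). We do not know
whether these two implications hold without it.
\end{remi}

\subsection*{Non-integer divergence}
For every $n$, there are cocompactly cubulated groups that are thick of order
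$n$ and have divergence $r^{n+1}$~\cite[Theorem~7.3]{BH}. Behrstock and
Dru\c{t}u asked whether thickness of order $n$ always gives this degree, and
whether a CAT(0) group can have divergence strictly between consecutive integer
powers~\cite[Questions~1.2 and~1.3]{BD}. Tran found individual non-periodic
geodesics with non-integer divergence in cocompact CAT(0) spaces~\cite{Tran}.
Brady and Tran obtained non-integer exponents for finitely presented thick
groups, which settles the first question for such groups~\cite{BT1}, and then
for finitely presented subgroups of CAT(0) groups~\cite{BT2}. The construction
in~\cite{BT1} rests on distorted cyclic subgroups, which CAT(0) groups do not
contain. Brady and Tran ask whether the divergence of a CAT(0) group can be
neither polynomial nor exponential~\cite[Question~1.1]{BT2}. The next theorem
answers all three questions within the class of square complexes.

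\Restate{Theorem}{thm:exotic}{(Cubulated groups with non-integer divergence).}{
For each integer $q\geq3$, there is a group $G_q$ that acts freely and
cocompactly on a CAT(0) square complex, is strongly algebraically thick of
order exactly 2, and has divergence $\asymp r^{3-1/q}$.}

Informally, the exponent arises as follows. For a detour at radius $r$, moving
unit distance within a Tits component costs about $r$, while changing component
costs about $r^2$. In $G_q$, a single component can follow a geodesic for time
$L$ using Tits length $L^q$. The total cost $\frac rL(rL^q+r^2)$ is least when
$L$ is about $r^{1/q}$. The estimate on the cost of changing component is
Proposition~\ref{prop:detour}. It holds in every finite-dimensional CAT(0) cube
complex and is also the main tool for Theorem~\ref{thm:thick}.

Several ingredients come from earlier work. The groups $G_q$ are built from
those of Macura~\cite{Mac} by adding long relators in the manner of
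Rips~\cite{Rips}, using Wise's words without repeated two-letter
subwords~\cite{Wise}. Bounding divergence by the distortion of a normal
subgroup goes back to Gersten~\cite{Ger}. The averaging of a detour along a
periodic geodesic in Section~\ref{sec:tits} is modeled on an argument of
Kapovich--Leeb~\cite{KL}, and the layering of hyperplanes in
Section~\ref{sec:detours} is the one underlying the normal cube paths of
Niblo--Reeves~\cite{NR}.

\section{Preliminaries}\label{sec:prelim}
The group $G$ acts geometrically on a proper CAT(0) space $(\X,d)$ with
basepoint $o$, and every point of $\X$ is within $\Delta$ of $Go$. Balls
$B(c,r)$ are open, and $\overline\X=\X\cup\visual\X$. The \emph{components} of
$\partial_T\X$ are the classes of points at finite Tits distance.

\subsection{Divergence}
Fix $\lambda\in(0,1)$ and $\mu\geq0$. For $a,b,c\in\X$, take the infimal length
of a path from $a$ to $b$ that avoids $B(c,\lambda d(c,\{a,b\})-\mu)$. Let
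$\Div_{\lambda,\mu}(n)$ be the supremum of these numbers over all triples with
$d(a,b)\leq n$. Write $f\preceq F$ if $f(n)\leq CF(Cn+C)+Cn+C$ for some $C$.
The divergence is \emph{at most} $F$ if $\Div_{\lambda,\mu}\preceq F$ for some
$\lambda,\mu$. It is $\asymp F$ if, in addition, $F\preceq\Div_{\lambda,\mu}$
for all $\lambda,\mu$. These properties depend only on $G$~\cite{DMS}.

\subsection{Thick spaces and groups}
We follow~\cite[Section~4]{BD}. A family of spaces is \emph{uniformly wide} if
every point is uniformly close to a uniform bi-infinite quasigeodesic, and no
ultralimit of members of the family, rescaled by factors tending to 0, has a
cut-point. A space is \emph{strongly thick of order 0} if it is wide. For
groups, this is equivalent to linear divergence~\cite[Proposition~1.1]{DMS}.

A family $\mathcal L$ of uniformly quasiconvex subsets is a \emph{tight
network} if there are $\tau,\eta$ with the following properties. The
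neighborhoods $N_\tau(L)$ cover the space. Whenever $L,L'\in\mathcal L$ meet
$B(x,3\tau)$, there is a sequence $L=L_1,\dots,L_k=L'$ in $\mathcal L$, with
$k\leq\eta$, such that each $N_\tau(L_i)\cap N_\tau(L_{i+1})$ is unbounded, is
$\eta$-path-connected, and meets $B(x,\eta)$. A space is \emph{strongly thick
of order at most $n+1$} if it has a tight network whose members are uniformly
strongly thick of order at most $n$.

A group is \emph{strongly algebraically thick of order 0} if it is wide. It is
\emph{strongly algebraically thick of order at most $n+1$} if a finite-index
subgroup is generated by finitely many quasiconvex subgroups, each strongly
algebraically thick of order at most $n$, any two of which are joined by a
chain of these subgroups with infinite, coarsely connected consecutive
intersections. Here quasiconvex subgroups are the finitely generated undistorted
ones.

\begin{prop}[{\cite[Proposition~4.3 and Corollary~4.17]{BD}}]\label{prop:BD}
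Strong algebraic thickness of order at most $n$ implies strong thickness of
order at most $n$, which implies divergence at most $r^{n+1}$.
\end{prop}

\subsection{Rank-one isometries}
A rank-one element $h\in G$ has attracting and repelling points
$h^+,h^-\in\visual\X$. Neighborhoods below are taken in $\overline\X$.

\begin{lem}\label{lem:rankone}
If $G$ has no rank-one element, then $\partial_T\X$ has diameter at most
$2\pi$. Otherwise, the following hold, where $h$ denotes a rank-one element.
\begin{enumerate}
\item The space $\visual\X$ is perfect, and the pairs $(h^-,h^+)$ are dense in
$\visual\X\times\visual\X$.
\item If $N^\pm$ are neighborhoods of $h^\pm$, then
$h^k(\overline\X-N^-)\subseteq N^+$ for all large $k$.
\item For each neighborhood $W$ of $h^+$, there are $D$ and a closed
neighborhood $W'\subseteq W$ of $h^+$ such that every geodesic segment or ray
from $\X-W$ to $W'$ meets $B(o,D)$.
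\item There are $D$ and nonempty open sets $O_1,O_2,O_3\subseteq\visual\X$ with
the following property. Given $c\in\X$ and $g\in G$, for all but at most one
$i$, every ray from $c$ to $gO_i$ meets $B(go,D)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion is due to Ballmann--Buyalo~\cite{BB}. Item (1)
is~\cite[Theorem~1.1]{Ham} and (2) is~\cite[Lemma~III.3.3]{Bal}.
By~\cite[Lemma~III.3.1]{Bal}, there are neighborhoods $N^\pm$ of $h^\pm$ such
that all geodesics from $N^-$ to $N^+$ meet a fixed ball. By (2),
$\overline\X-W\subseteq h^kN^-$ for some $k$, and (3) follows on taking
$W'\subseteq W\cap h^kN^+$. For (4), apply (3) to disjoint neighborhoods of
three attracting points; the point $g^{-1}c$ lies in at most one of them.
\end{proof}

\subsection{CAT(0) cube complexes}
When $\X$ is a cube complex, $o$ is a vertex, $\nu=\dim\X$, and $d_1$ is the
combinatorial metric, so that $d\leq d_1\leq\sqrt\nu\,d$ on vertices. Let
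$\hyp(Y)$ be the set of hyperplanes crossing $Y$. For a set $\mathcal S$ of
hyperplanes, $\mathcal S^\perp$ is the set of hyperplanes that cross every
member of $\mathcal S$. We call $\mathcal S,\mathcal S'$ \emph{transverse} if
$\mathcal S'\subseteq\mathcal S^\perp$.

We use the following standard facts; see~\cite[Section~2]{BHS}
and~\cite[Section~1]{HS}. Convex subcomplexes have the Helly property, and
disjoint ones are separated by a hyperplane. Two edges at a vertex that are
dual to crossing hyperplanes span a square. The gate map to a convex subcomplex
$Y$ satisfies $\hyp(\gate_Y(Y'))=\hyp(Y)\cap\hyp(Y')$ for convex $Y'$. Each
convex subcomplex $E$ lies in a convex subcomplex $E\times E^\perp$ with
$\hyp(E^\perp)=\hyp(E)^\perp$.

A \emph{factor system}~\cite{BHS} is a family $\mathfrak F$ of convex
subcomplexes. We need only three of its defining properties: $\mathfrak F$
contains every combinatorial hyperplane that is not a point; each vertex lies
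in boundedly many members of $\mathfrak F$; and there is $\zeta$ such that
$\gate_F(F')\in\mathfrak F$ whenever $F,F'\in\mathfrak F$ and $\gate_F(F')$ has
diameter at least $\zeta$.

Fern\'os, Futer and Hagen proved that, for finite-dimensional $\X$, there is a
homotopy equivalence $\simp\X\to\partial_T\X$ that is equivariant up to
homotopy~\cite[Theorem~A]{FFH}. The components of the two boundaries therefore
correspond equivariantly, and we work with $\partial_T\X$.

\section{Characterizing quadratic divergence via the Tits boundary}
\label{sec:tits}

\subsection{Detours and Tits distance}
For $x,y\in\overline\X-B(c,r)$, project $x$ and $y$ radially to the sphere of
radius $r$ about $c$. Let $\delta_{c,r}(x,y)$ be $1/r$ times the infimal length
of a path in that sphere joining the projections. This is a pseudometric,
possibly taking the value $\infty$.

\begin{lem}\label{lem:delta}
Write $\delta=\delta_{c,r}$.
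\begin{enumerate}
\item If $x,y$ are joined by a path of length $\ell$ avoiding $B(c,R)$, where
$R\geq r$, then $\delta(x,y)\leq\ell/R$.
\item $\delta(\xi,\eta)\leq d_T(\xi,\eta)$ for all $\xi,\eta\in\visual\X$.
\item If $x\notin B(c,r)$ lies on a geodesic line with endpoints $\xi,\eta$,
then $\delta(x,\xi)\leq3+d_T(\xi,\eta)$.
\item Suppose that $x_n\to\xi$, $y_n\to\eta$ and $r_n\to\infty$, and that
$x_n,y_n$ are joined by a path of length at most $Cr_n$ avoiding $B(o,r_n)$.
Then $d_T(\xi,\eta)\leq C$.
\end{enumerate}
\end{lem}

\begin{proof}
Radial projection from $\X-B(c,R)$ to the sphere of radius $r$ is
$(r/R)$-Lipschitz, which gives (1). For rays from a common point,
$d(\xi(t),\eta(t))/t$ increases to $2\sin(\angle(\xi,\eta)/2)$
\cite[II.9.8]{BrH}. So a Tits path of length $\ell$ projects to a path of
length at most $r\ell$, which gives (2).

For (3), let $R=d(c,x)$. By convexity of $d(c,\cdot)$, one of the two rays
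$\sigma$ of the line that start at $x$ avoids $B(c,R)$. Let $\sigma'$ be the
asymptotic ray from $c$. Follow $\sigma$ to $\sigma(2R)$, and then the segment,
of length at most $R$, to $\sigma'(2R)$. This path avoids $B(c,R)$, so
$\delta(x,\sigma(\infty))\leq3$. Now apply (2).

For (4), project the paths to the spheres of radius $r_n$, parametrize them by
$s\in[0,1]$ at constant speed, and join their points to $o$ by geodesics. At
each radius $t\leq r_n$, these geodesics depend $Ct$-Lipschitz on $s$. By
Arzel\`a--Ascoli they subconverge to rays $\xi_s$, with $\xi_0=\xi$,
$\xi_1=\eta$ and $2\sin(\angle(\xi_s,\xi_{s'})/2)\leq C|s-s'|$. This is a Tits
path of length at most $C$.
\end{proof}

\begin{lem}\label{lem:upper}
Suppose that there is $r_1$ such that $\delta_{c,r}(go,g'o)\leq F(n)$ whenever
$r_1\leq r\leq n$, $d(go,g'o)\leq n$ and $d(c,\{go,g'o\})\geq2r$. Then the
divergence is at most $nF(n)$.
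\end{lem}

\begin{proof}
Take $\lambda=1/3$ and $\mu=\max\{r_1,\Delta\}$. Let $d(a,b)\leq n$ and
$d(c,\{a,b\})=3r$. If $r\leq\mu$ or $r\geq n$, the segment $[a,b]$ is an
admissible path. Otherwise, join $a,b$ to orbit points within distance
$\Delta$, move radially to the sphere of radius $r$, and travel in that sphere.
The infimal length is at most $8n+4\Delta+nF(n+2\Delta)$.
\end{proof}

\begin{lem}\label{lem:nested}
Let $W_i\subseteq\X$ be open and $W_i'\subseteq\X$ closed, with
$W_{i+1}\subseteq W_i'\subseteq W_i$. A path from $\X-W_0$ to $W_k'$ has
subpaths $\beta_0,\dots,\beta_k$, with disjoint interiors, such that $\beta_i$
runs from $\X-W_i$ to $W_i'$.
\end{lem}

\begin{proof}
End $\beta_i$ at the first time the path meets $W_i'$, and start it at the last
earlier time at which the path is outside $W_i$.
\end{proof}

\subsection{The characterization}

\begin{thm}\label{thm:quadratic}
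Let $G$ act geometrically on a CAT(0) space $\X$. Then $G$ has at most
quadratic divergence if and only if, for all nonempty open
$U,V\subseteq\visual\X$, there exists $C$ such that $d_T(U,gV)\leq C|g|+C$ for
all $g\in G$.
\end{thm}

\begin{proof}
Suppose first that $G$ has no rank-one element. Then $d_T\leq2\pi$. Taking $o$
on a geodesic line, we see from Lemmas~\ref{lem:delta} and~\ref{lem:upper} that
the divergence is linear, so both conditions hold. We may therefore assume that
$G$ has a rank-one element. Fix $D,O_1,O_2,O_3$ as in
Lemma~\ref{lem:rankone}(4).

\textbf{From the boundary to divergence:} Let $r\geq D$ and
$d(c,\{go,g'o\})\geq2r$. For some $i$, all rays from $c$ to $gO_i$ meet
$B(go,D)$, and so $\delta_{c,r}(go,\xi)\leq1$ for all $\xi\in gO_i$. Choose $j$
similarly for $g'$. Then
$\delta_{c,r}(go,g'o)\leq2+d_T(O_i,g^{-1}g'O_j)$, and Lemma~\ref{lem:upper}
applies with $F$ linear.

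\textbf{Nested sets:} Conversely, suppose that
$\Div_{\lambda,\mu}(n)\leq C_0n^2$ for $n\geq1$, and fix $U,V$. Choose rank-one
elements $u,v$ with $u^\pm\in U$ and $v^\pm\in V$. Choose disjoint closed
neighborhoods $U^\pm$ of $u^\pm$, so small that
$U^\pm\cap\visual\X\subseteq U$ and every ray from $o$ passing within
$D+\Delta$ of $U^\pm\cap\X$ ends in $U$. Replacing $u$ by a power, we have
$u(\overline\X-U^-)\subseteq U^+$. Do the same for $v$, obtaining $V^\pm$.

Let $g\in G$. We may assume that $U\cap gV=\emptyset$, and we claim that
$U^-\cup U^+$ is then disjoint from $g(V^-\cup V^+)$. A common point would lie
in $\X$, within $\Delta$ of some $fo$. For some $i$, the rays to $fO_i$ from
both $o$ and $go$ meet $B(fo,D)$. This gives $fO_i\subseteq U\cap gV$, a
contradiction.

Put $\gamma=gvg^{-1}u$, $W=\X-U^-$ and $W'=\X\cap gV^+$. By the claim,
$\gamma W\subseteq W'\subseteq W$, and there is a point $x_0\in W-W'$. Hence
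$\gamma$ has infinite order, and its translation length $\tau$ satisfies
$0<\tau\leq2d(o,go)+d(o,uo)+d(o,vo)$.

\textbf{Averaging:} As $N\to\infty$ we have
$d(o,\gamma^{\pm N}x_0)=N\tau+O(1)$. For large $N$, there is thus a path from
$\gamma^{-N}x_0$ to $\gamma^Nx_0$, of length at most $5C_0(N\tau)^2$, that
stays at distance at least $\lambda N\tau-O(1)$ from $o$.
Lemma~\ref{lem:nested} gives subpaths $\beta_k$ from $\gamma^kU^-$ to
$\gamma^kgV^+$, for $0\leq k\leq\lambda N/2$. Each $\beta_k$ avoids
$B(\gamma^ko,r_N)$, where $r_N=\lambda N\tau/3$, and the shortest has length at
most $30C_0\lambda^{-2}\tau r_N$. Translate it by $\gamma^{-k}$ and let
$N\to\infty$. The endpoints subconverge to points of $U$ and $gV$, so
Lemma~\ref{lem:delta}(4) gives $d_T(U,gV)\leq30C_0\lambda^{-2}\tau$. The bound
on $\tau$ completes the proof.
\end{proof}

\begin{cor}\label{cor:component}
Let $G$ act geometrically on a CAT(0) space $\X$. If $G$ is strongly
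algebraically thick of order at most 1, then some component of $\partial_T\X$
has finite $G$-orbit. If some component has finite $G$-orbit, then $G$ has at
most quadratic divergence.
\end{cor}

\begin{proof}
Let $\mathbb H$ be the family of wide subgroups from the definition, with
$\mathbb H=\{G\}$ in order 0. In each infinite, coarsely connected intersection
$H\cap H'$, allowing $H=H'$, choose elements $g_n$ with $d(o,g_no)=n+O(1)$.
Pass to a common subsequence along which all of the sequences $g_no$ converge.
Each $H\in\mathbb H$ is undistorted and has linear divergence. By
Lemma~\ref{lem:delta}(4), any two convergent sequences in $Ho$ at distance
$n+O(1)$ from $o$ have limits in the same component. Applying this to the
chosen sequences in $H$ and their $H$-translates, we find that their limits lie
in one $H$-invariant component. By the chain condition, this component does not
depend on $H$. It is therefore invariant under the finite-index subgroup
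generated by $\mathbb H$.

For the second statement, we may assume that $G$ has a rank-one element. Let
$\mathfrak C$ be a component whose stabilizer $K$ has finite index. Every
element has a positive power in $K$, so $\mathfrak C$ is dense in $\visual\X$
by Lemma~\ref{lem:rankone}(1) and (2). Given $U,V$, choose
$\xi\in U\cap\mathfrak C$ and $\eta_f\in fV\cap\mathfrak C$, where $f$ runs over
representatives of the cosets $Kf$. For $g=kf$,
\[d_T(U,gV)\leq d_T(\xi,k\eta_f)\leq d_T(\xi,k\xi)+d_T(\xi,\eta_f).\]
Each of the finitely many generators of $K$ moves $\xi$ a finite Tits distance,
so the right side is at most $C|g|+C$.
\end{proof}

\section{Detours in cube complexes}\label{sec:detours}
In this section, $\X$ is any CAT(0) cube complex of dimension $\nu<\infty$. For
a hyperplane $H$, let $H^+$ be the open halfspace not containing $o$. The
\emph{depth} of $H$ is the largest $k$ for which there is a chain
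$H_1^+\supsetneq\dots\supsetneq H_k^+=H^+$. In such a longest chain, $H_j$ has
depth $j$.

If $H^+\cap V^+\neq\emptyset$, then $H$ and $V$ cross or the halfspaces
$H^+,V^+$ are nested. Consequently, at most $\nu$ hyperplanes of each depth
separate $o$ from a given vertex. It follows that a hyperplane of depth $k$ is
dual to an edge within $d_1$-distance $\nu k$ of $o$. It also follows that an
edge whose vertices are at $d_1$-distance at least $\nu k$ from $o$ lies in
$H^+$ for some $H$ of depth $k$: choose $H$ to separate $o$ from the nearer
vertex.

\begin{prop}\label{prop:detour}
Let $R\geq w\geq1$ be integers. Let $\alpha$ be an edge path of length
$\ell\geq1$ whose vertices are at $d_1$-distance at least $3\nu R$ from $o$.
Then there are $\rho\in[R,2R]$, a decomposition
$\alpha=\alpha_1\cdots\alpha_m$ with $m\leq\ell/R+1$, and sets of hyperplanes
$c_i=\{V_i^0,\dots,V_i^{w-1}\}$ such that:
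\begin{enumerate}
\item $V_i^k$ has depth $\rho+k$, and
$\alpha_i\subseteq(V_i^{w-1})^+\subseteq\dots\subseteq(V_i^0)^+$.
\item Every hyperplane of depth at most $\rho$ that meets $\alpha_i$ belongs to
$c_i^\perp$.
\item The number $\brk$ of indices $i<m$ for which $c_i,c_{i+1}$ are not
transverse is at most $4w\ell/R^2$.
\end{enumerate}
\end{prop}

We call the indices counted in (3) \emph{breaks}.

\begin{proof}
For $k\leq3R$, let $m_k$ be the least number of consecutive edge paths into
which $\alpha$ can be cut so that each lies in $H^+$ for some $H$ of depth $k$.
By the discussion above, $m_k$ is finite and nondecreasing in $k$.

\textbf{Choosing the depth:} Let $n_k$ be the number of edges of $\alpha$ dual
to hyperplanes of depth $k$. Deleting these edges leaves $n_k+1$ subpaths,
possibly single vertices. On each of them, the set of depth-$k$ hyperplanes
separating a vertex from $o$ is constant and nonempty. Attach each deleted edge
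to the subpath containing its vertex nearer to $o$. This shows that
$m_k\leq n_k+1$.

Since $\sum_kn_k\leq\ell$, some $k\in(2R,3R]$ has $n_k\leq\ell/R$, and hence
$m_{2R}\leq\ell/R+1$. The interval $[R,2R]$ contains
$\lfloor R/w\rfloor\geq R/(2w)$ consecutive subintervals of length $w$. One of
them, $[\rho,\rho+w]$, therefore satisfies
\[m_{\rho+w}-m_\rho\leq2w\ell/R^2.\]
Take an optimal decomposition for depth $\rho+w-1$, so that $m=m_{\rho+w-1}$.
Extend each of its hyperplanes to a chain $c_i$ as in (1).

\textbf{Crossing:} Let $H$ be as in (2) and let $V\in c_i$. Since $V^+$ meets
both sides of $H$, either $H$ crosses $V$ or $H^+\subsetneq V^+$. The latter
would force $H$ to have depth greater than $\rho$.

\textbf{Counting breaks:} Let $i$ be a break, with $V\in c_i$ not crossing
$V'\in c_{i+1}$. The halfspaces $V^+,(V')^+$ share the common vertex of
$\alpha_i$ and $\alpha_{i+1}$, so one contains the other. Thus
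$\alpha_i\alpha_{i+1}$ lies in $(V_i^0)^+$ or in $(V_{i+1}^0)^+$. Choose at
least half of the breaks, no two of them consecutive, and merge the two
subpaths at each. We obtain $m_\rho\leq m-\brk/2$, which proves (3).
\end{proof}

\section{Characterizing strong thickness of order 1}\label{sec:thick}
Let $G$ act geometrically on the CAT(0) cube complex $\X$. Let $\mathcal G_w$
be the graph whose vertices are the sets of $w$ hyperplanes, with transverse
sets adjacent. Let $\Omega_w$ be the $G$-set of components of $\mathcal G_w$
that contain an edge. The next statement does not require a factor system.

\begin{prop}\label{prop:finiteorbit}
If $G$ has a rank-one element and at most quadratic divergence, then $\Omega_w$
contains a finite $G$-orbit for every $w\geq1$.
\end{prop}

\begin{proof}
Suppose that all orbits in $\Omega=\Omega_w$ are infinite.

\textbf{A generating set:} Fix a rank-one element $h$ and an open neighborhood
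$W$ of $h^+$ with $h^-\notin\overline W$. Choose $W',D$ as in
Lemma~\ref{lem:rankone}(3), with $W'$ small enough that $W-W'$ contains a
vertex $x_0$. The set $T=\{f\in G:fW\subseteq W'\}$ generates $G$. Indeed,
given $s\in G$, choose a rank-one element $h_1$ with $h_1^+$ interior to $W'$
and $h_1^-\notin\overline W\cup\{sh^+\}$. For large $k$, we have $h^k\in T$ and
$h_1^-\notin sh^k\overline W$. For large $l$, both $h_1^l$ and $h_1^lsh^k$ then
lie in $T$. Fix a finite generating set $T_0\subseteq T$.

\textbf{Detours along periodic words:} Given $f_1,\dots,f_n\in T_0$, repeat the
sequence periodically, and put $g_i=f_1\cdots f_i$ and $\gamma=g_n$. Then
$g_{i+1}W\subseteq g_iW'\subsetneq g_iW$. So $\gamma$ has translation length
$\tau>0$, and $\tau\leq n\max_{f\in T_0}d(o,fo)$. Below, $N$ is large depending
on the sequence, but the constants $\epsilon_0,\epsilon,C,M,k_0$ depend neither
on $n$ nor on the sequence.

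Quadratic divergence gives an edge path $\alpha$ from $\gamma^{-N}x_0$ to
$\gamma^Nx_0$, of length at most a constant times $(N\tau)^2$, to which
Proposition~\ref{prop:detour} applies with $R=\lfloor\epsilon_0N\tau\rfloor$.
We obtain pieces $\alpha_1,\dots,\alpha_m$ with
\[m\leq CNn\qquad\text{and}\qquad\brk+1\leq C.\]
In particular, the sets $c_j$ lie in at most $C$ components of $\mathcal G_w$.

Put $K=\lfloor\epsilon N\rfloor$, where $\epsilon\in(0,1)$ is small enough that
$d_1(o,g_io)\leq R/2$ for $0\leq i<Kn$. For these $i$, Lemma~\ref{lem:nested}
gives subpaths $\beta_i$ of $\alpha$ from $\X-g_iW$ to $g_iW'$. At most $Kn+m$
pairs $(\beta_i,\alpha_j)$ overlap in a nondegenerate interval. Hence there is
$M$ such that at least $Kn/2$ of the $\beta_i$ are each covered by at most $M$
pieces. Call these indices $i$ \emph{good}.

\textbf{Good indices locate a component:} Choose $k_0$ so that $H^+$ misses
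$B(o,D)$ whenever $H$ has depth greater than $k_0$. Let $F\subseteq\Omega$ be
the set of components having a vertex whose hyperplanes all have depth at most
$k_0+wM$. The set $F$ is finite and independent of the sequence.

Let $i$ be good, and for the moment use $g_io$ as the basepoint for depth. For
$k_0<k\leq k_0+wM$, the initial point of $\beta_i$ lies in $H^+$ for some $H$
of depth $k$. This halfspace is convex and misses $B(g_io,D)$, so by the choice
of $W'$ it does not contain the terminal point. Thus $\beta_i$ meets $H$. Among
these $wM$ hyperplanes, some $w$ meet a single piece $\alpha_j$. Measured from
$o$, their depths are at most $R$, since $N$ is large. By
Proposition~\ref{prop:detour}(2), they form a set transverse to $c_j$. Hence
the component of $c_j$ belongs to $g_iF$.

One component therefore lies in $g_iF$ for at least $Kn/(2C)$ indices $i<Kn$.
Choosing a suitable period and translating by a power of $\gamma$, we conclude
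that, for every sequence $f_1,\dots,f_n$,
\begin{equation}\label{eq:recurrence}
\Big\|\sum_{i=0}^{n-1}\mathbf 1_{g_iF}\Big\|_{\ell^\infty(\Omega)}
\geq\frac n{2C}.
\end{equation}

\textbf{A random word:} Choose the $f_i$ independently and uniformly from
$T_0$. Let $A$ be the average of the unitary operators $f\in T_0$ on
$\ell^2(\Omega)$. By strict convexity, a vector fixed by $A$ is fixed by $T_0$,
and hence by $G$. It is then zero, since all orbits are infinite. By the mean
ergodic theorem,
\[\mathbb E\Big\|\sum_{i=0}^{n-1}\mathbf 1_{g_iF}\Big\|_{\ell^2(\Omega)}^2
\leq2n\sum_{k=0}^{n-1}\langle A^k\mathbf 1_F,\mathbf 1_F\rangle=o(n^2).\]
This contradicts~\eqref{eq:recurrence} for large $n$.
\end{proof}

\begin{lem}\label{lem:factor}
If $\X$ has a factor system, then there is $w\geq1$ with the following
property. Whenever $\mathcal S$ is a nonempty set of hyperplanes with
$|\mathcal S^\perp|\geq w$, we have $\mathcal S^\perp=\hyp(E)$ for an unbounded
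convex subcomplex $E$.
\end{lem}

\begin{proof}
Let $\mathfrak F_0$ be the smallest family that contains the combinatorial
hyperplanes that are not points and is closed under taking gate images of
diameter at least $\zeta$. It is $G$-invariant and contained in $\mathfrak F$,
so it has finitely many $G$-orbits. Take $w>|\hyp(Y)|$ for every compact
$Y\in\mathfrak F_0$ and every convex subcomplex $Y$ of diameter less than
$\zeta$.

List combinatorial hyperplanes $Y_1,Y_2,\dots$, one for each member of
$\mathcal S$. Set $E_1=Y_1$ and $E_{k+1}=\gate_{E_k}(Y_{k+1})$. Each
$\hyp(E_k)$ contains $\mathcal S^\perp$, so $E_k\in\mathfrak F_0$ by induction.
The $E_k$ are nested and each vertex lies in boundedly many members of
$\mathfrak F_0$, so the sequence stabilizes at some $E$. Then
$\hyp(E)=\mathcal S^\perp$, and $E$ is unbounded by the choice of $w$.
\end{proof}

\begin{thm}\label{thm:thick}
Let $G$ act geometrically on a CAT(0) cube complex $\X$ that has a factor
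system. The following are equivalent:
\begin{enumerate}
\item $G$ has at most quadratic divergence.
\item $\X$ is strongly thick of order at most 1.
\item Some component of $\simp\X$ (equivalently, of $\partial_T\X$) has finite
$G$-orbit.
\end{enumerate}
\end{thm}

\begin{proof}
Each of (2) and (3) implies (1), by Proposition~\ref{prop:BD} and
Corollary~\ref{cor:component}. If there is no rank-one element, then
$\partial_T\X$ is connected and the divergence is linear, as in the proof of
Theorem~\ref{thm:quadratic}, so all three statements hold. Assume therefore
that (1) holds and that $G$ has a rank-one element. Take $w$ from
Lemma~\ref{lem:factor}. By Proposition~\ref{prop:finiteorbit}, there is
$\omega\in\Omega_w$ whose stabilizer $G_\omega$ has finite index.

\textbf{Product subcomplexes:} Let $c$ be a vertex of $\omega$. Both $c^\perp$
and $c^{\perp\perp}\supseteq c$ have at least $w$ elements, so both are
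infinite. Hence there is a convex subcomplex $P_c=E\times E^\perp$, with
unbounded factors, such that $\hyp(E)=c^\perp$ and
$\hyp(E^\perp)=c^{\perp\perp}$. Any convex subcomplex crossed by all of $c$
meets $P_c$: a hyperplane separating the two would lie in $c^\perp$, and would
thus cross $P_c$. Convex subcomplexes that meet and are crossed by the same
hyperplanes are equal, so $P_c$ is determined by $c$, and $P_{gc}=gP_c$.

If $c'$ is adjacent to $c$, then
$c\subseteq c^{\perp\perp}\subseteq(c')^\perp$. So $P_c\cap P_{c'}$ is nonempty
and, by the Helly property, is crossed by all of $c^{\perp\perp}$. In
particular, it is unbounded.

\textbf{The boundary component:} Each $\partial_TP_c$ is a spherical join of
nonempty sets, and so is connected. For adjacent $c,c'$, the intersection
$P_c\cap P_{c'}$ contains a ray. The sets $\partial_TP_c$ with $c\in\omega$
therefore lie in one component of $\partial_T\X$, which is
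$G_\omega$-invariant. This proves (3).

\textbf{The tight network:} The family $\{P_c:c\in\omega\}$ is uniformly wide.
Indeed, each vertex of $P_c$ lies on a bi-infinite combinatorial geodesic
formed from a ray in each factor, and each rescaled ultralimit is a product of
two unbounded geodesic spaces. Since $G_\omega$ is cocompact, the
$\tau$-neighborhoods of the $P_c$ cover $\X$ for some $\tau$.

Suppose that $P_c$ and $P_{c'}$ meet $B(x,3\tau)$. Travelling along the first
factor of $P_c$, we find a neighbor $c_x\subseteq c^\perp$ of $c$ whose
hyperplanes are at bounded distance from $x$. Choose $c_x'$ similarly. There
are finitely many $G$-orbits of triples consisting of $c_x$, $c_x'$ and a
vertex nearest to $x$. For a representative of each orbit, fix a path in
$\mathcal G_w$ from $c_x$ to $c_x'$. Translating gives a path
$c,c_x,\dots,c_x',c'$ in $\omega$ of bounded length, all of whose product
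subcomplexes are at bounded distance from $x$.

Let $P,P'$ be consecutive subcomplexes along this path. By the Helly property,
a hyperplane separating a vertex from $P\cap P'$ separates it from $P$ or from
$P'$. So $P\cap P'$ is also at bounded distance from $x$. Finally,
$N_\tau(P)\cap N_\tau(P')$ is convex and unbounded. This proves (2).
\end{proof}

\section{Cubulated groups with non-integer order of divergence}
\label{sec:exotic}
This section proves the following.

\begin{thm}\label{thm:exotic}
For each integer $q\geq3$, there is a group $G_q$ that acts freely and
cocompactly on a CAT(0) square complex, is strongly algebraically thick of
order exactly 2, and has divergence $\asymp r^{3-1/q}$.
\end{thm}

\subsection{The construction}
Fix a large integer $M$, and let
\[S=\{t,\kappa,e,a_1,\dots,a_q,s_1,\dots,s_M\},\qquad z=a_q,\qquad J=|S|-1.\]
Let $\phi$ take the value 1 on $t,e,a_i$ and the value 0 on $\kappa,s_i$. Let
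$k_1,\dots,k_J$ be the free reductions of the words $\kappa yt^{-\phi(y)}$,
$y\in S-\{\kappa\}$, numbered so that $k_1=\kappa$. Take further letters
$b_1,\dots,b_{4J}$. Put $\bar b_{4j}=k_j$, and let $\bar b_i$ be the empty word
if $4\nmid i$.

Choose the following positive \emph{padding words}, each of length 44:
\begin{itemize}
\item $W_0,\dots,W_{4J}$, in the letters $s_i$;
\item $W_1'=b_2b_6b_{10}\cdots b_{174}$;
\item $W_2',\dots,W_J'$, in the letters $b_i$ with $i\equiv2\pmod4$ and
$i>174$.
\end{itemize}
We require that no letter is immediately repeated, and that no two-letter word
occurs twice in the whole collection. An Euler circuit in the complete directed
graph on $p$ letters gives a word of length greater than $p(p-1)$ with these
properties, which can be cut into pieces of length 44. Since $J=M+q+2$, the
padding words exist when $M$ is large.

The group $G=G_q$ has generators $S\cup\{b_1,\dots,b_{4J}\}$ and three families
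of relators:
\begin{align*}
\text{(A)}\quad&[t,\kappa],\quad[t,e],\quad[t,a_1],\quad
a_i^{-1}ta_ia_{i-1}^{-1}\ \ (2\leq i<q),\\
&s_i^{-1}ts_ie^{-1}\ \ (1\leq i\leq M);\\
\text{(B)}\quad&[b_i,b_{i+1}]\ \ (1\leq i<4J);\\
\text{(C)}\quad&z^{-1}t^{-1}za_{q-1}W_0,\quad
b_i^{-1}\bar b_iW_i\ \ (1\leq i\leq4J),\quad
k_j^{-1}b_{4j}W_j'\ \ (1\leq j\leq J).
\end{align*}
By (C), the set $S$ generates $G$, and the subgroup
$K=\langle k_1,\dots,k_J\rangle$ lies in $\langle b_1,\dots,b_{4J}\rangle$.
Note that $K$ contains $yt^{-\phi(y)}$ for all $y\in S$. Let
\[Q=\langle t,\kappa,a_1,\dots,a_q\mid[t,\kappa],\ [t,a_1],\
a_i^{-1}ta_i=a_{i-1}\ (2\leq i\leq q)\rangle.\]
This is Macura's group with one extra generator $\kappa$. Inspecting the
relators, we get a homomorphism $\pi\colon G\to Q$ that fixes $t,\kappa,a_i$
and has $\pi(e)=t$, $\pi(s_i)=1$ and $\pi(b_i)=\pi(\bar b_i)$. For (B), observe
that one of any two consecutive $\bar b_i$ is empty. Composing $\pi$ with the
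evident map $Q\to\Z$ extends $\phi$ to a homomorphism $G\to\Z$.

\textbf{The square complex:} Each relator in (C) is a cyclically reduced word
$vW$, with $|v|\leq4$ and $W$ a padding word. Call the 43 corners interior to
$W$ \emph{free}. Number the other corners $0,\dots,|v|$, moving along $v$ from
the start of $W$ to its end. Join corner $j$ by two diagonals to the free
corners that follow the $(8j+4)$th and $(8j+8)$th letters of $W$. These
diagonals do not cross, and they cut the 2-cell into polygons with at least
five sides each.

After this is done, the 4-gons of the presentation complex are exactly the
relators (A) and (B). Subdivide each $n$-gon into $n$ unit squares by joining
its \emph{center} to the midpoints of its sides. Let $\X$ be the universal
cover of the resulting square complex. We identify $G$ with the orbit $Go$ of a
lift of the original vertex.

\begin{lem}\label{lem:cat0}
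The complex $\X$ is CAT(0). The line labeled by the powers of any generator in
$S\cup\{b_i\}$ is convex, and each commutator in (A) or (B) gives a convex
flat.
\end{lem}

\begin{proof}
The link of a center is a cycle of length at least 4, and the link of a
midpoint is a complete bipartite graph $K_{2,k}$. At the original vertex, a
corner $xy$ contributes an edge $\{x^{-1},y\}$. Let $\Lambda$ be the graph
formed by the corners of (A) and (B) and by the free corners, before diagonals
are drawn. Its edges are as follows:
\begin{itemize}
\item each of $t^{\pm1}$ is joined to $\kappa^{\pm1}$, $e^{\pm1}$,
$a_1^{\pm1}$, each $s_i$, and each $a_i$ with $2\leq i<q$;
\item $a_i^{-1}$ is joined to $a_{i-1}^{\pm1}$, for $2\leq i<q$;
\item $s_i^{-1}$ is joined to $e^{\pm1}$ and to certain $s_j$ with $j\neq i$;
\item each of $b_i^{\pm1}$ is joined to each of $b_{i+1}^{\pm1}$;
\item $b_i^{-1}$ is joined to certain $b_j$, where $i\neq j$ and
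$i\equiv j\equiv2\pmod4$.
\end{itemize}
There are no loops or multiple edges. No two neighbors of $t$ or of $t^{-1}$
are adjacent. The edges of the second kind form a bipartite graph, as do those
of the third, fourth and fifth kinds separately. A triangle would therefore
have edges of both of the last two kinds. It would then have one vertex of odd
index, adjacent to both ends of an edge of the last kind. This is impossible,
since the indices of those ends differ by at least 4. Thus $\Lambda$ has girth
at least 4.

The link is obtained from $\Lambda$ by subdividing some edges and adding, for
each non-free corner in (C), a path of length 3 with new interior vertices and
distinct endpoints. So it too has girth at least 4, and $\X$ is CAT(0). No
generator is adjacent to its inverse, and every 4-cycle in the link is an
induced subgraph. Hence the loops and tori in the statement are locally convex.
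\end{proof}

\subsection{An upper bound on divergence}
Let $|\cdot|_K$ be word length in the generators $k_j$. In the rest of this
section, $C$ denotes a constant depending only on the presentation, which may
change from line to line.

\begin{lem}\label{lem:distortion}
For all $g\in G$, we have $gt^{-\phi(g)}\in K$ and
$|gt^{-\phi(g)}|_K\leq C|g|^q$.
\end{lem}

\begin{proof}
Put $g^{(h)}=t^hgt^{-h-\phi(g)}$ for $h\in\Z$, so that
\begin{equation}\label{eq:cocycle}
(gg')^{(h)}=g^{(h)}(g')^{(h+\phi(g))}.
\end{equation}
Say that $g$ has \emph{degree at most $p$} if every $g^{(h)}$ lies in $K$ and
$|g^{(h)}|_K=O((1+|h|)^p)$. By~\eqref{eq:cocycle}, such elements form a
subgroup. The generators $t,\kappa,e,a_1$ commute with $t$, so they have degree
0.

Suppose that $y\in S$ and that $u=y^{-1}ty$ has degree at most $p$. Since
$t^hy=yu^h$ and $\phi(u)=1$, we have $y^{(h)}=y^{(0)}(u^h)^{(\phi(y))}$.
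By~\eqref{eq:cocycle}, the last factor is a product of $|h|$ elements
$(u^{\pm1})^{(i)}$ with $|i|\leq|h|+1$. So $y$ has degree at most $p+1$.

It follows that $s_i$ has degree at most 1, and that $a_i$ has degree at most
$i-1$ for $i<q$. Since $q\geq3$, the element $z^{-1}tz=a_{q-1}W_0$ has degree
at most $q-2$. Hence all of $S$ has degree at most $q-1$. Now expand $g^{(0)}$
by~\eqref{eq:cocycle} along a shortest word for $g$ in $S$.
\end{proof}

\begin{prop}\label{prop:upper}
The divergence of $G$ is at most $n^{3-1/q}$.
\end{prop}

\begin{proof}
Let $\xi_0$ and $\xi_1$ be the forward endpoints of the $t$-line and the
$b_1$-line through $o$. Both lines lie in flats. The flats given by (B) show
that the endpoints of all of the $b_i$-lines through $o$ lie in one Tits
component. Each $b_i$ fixes the endpoints of its own line, and so preserves this
component. Hence $K$ preserves it, and
\begin{equation}\label{eq:K}
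d_T(\xi_1,k\xi_1)\leq C|k|_K\qquad\text{for }k\in K.
\end{equation}

Fix $c\in\X$ and $1\leq r\leq n$, and write $\delta=\delta_{c,r}$. Let
$f\in G$. Since the $\kappa$-line is a geodesic, $f\kappa^io\notin B(c,r)$ for
one of $i=\pm\lceil r\rceil$. By Lemma~\ref{lem:delta}(3), this point is at
bounded $\delta$-distance from both $f\kappa^i\xi_0=f\xi_0$ and
$f\kappa^i\xi_1$. As $\kappa=k_1$, the estimate~\eqref{eq:K} and
Lemma~\ref{lem:delta}(2) give
\begin{equation}\label{eq:switch}
\delta(f\xi_0,f\xi_1)\leq Cn\qquad\text{for all }f\in G.
\end{equation}

Given $g\in G$, write $g=kt^{\phi(g)}$, so that $fk\xi_0=fg\xi_0$. Passing
through $fk\xi_1$ and $fk\xi_0$, and using~\eqref{eq:K}, \eqref{eq:switch} and
Lemma~\ref{lem:distortion}, we obtain
\[\delta(f\xi_1,fg\xi_1)\leq C|g|^q+Cn.\]
If $d(o,go)\leq n$, cut a shortest word for $g$ into at most $Cn^{1-1/q}$ words
of length at most $n^{1/q}$, and apply this estimate to each. The result is
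$\delta(f\xi_1,fg\xi_1)\leq Cn^{2-1/q}$. By Lemma~\ref{lem:delta}(3), the same
bound holds for $\delta(fo,fgo)$ whenever it is defined. Lemma~\ref{lem:upper}
completes the proof.
\end{proof}

\subsection{A lower bound on divergence}
We first convert a detour into a factorization of a power of $z$, and then
estimate that factorization in $Q$. Say that $g\in G$ has \emph{type A} if it
lies in $\langle S-\{z\}\rangle$. Say that it has \emph{type B and weight
$m\geq1$} if it is a product of $m$ elements, each lying in some
$\langle b_{i-1},b_{i+1}\rangle$. Here $b_0=b_{4J+1}=1$.

\begin{lem}\label{lem:factorization}
Let $R\geq3$. Let $\alpha$ be an edge path of length $\ell$ from $z^{-n}$ to
$z^n$ whose vertices are at $d_1$-distance at least $6R$ from $o$. Then there
are integers $h\geq R/2$ and $\brk\leq12\ell/R^2$ such that
\[z^{2h}=f_0g_1f_1\cdots g_{\brk+1}f_{\brk+1},\]
where $|f_j|\leq C$, each $g_j$ has type A or B, and the weights of the factors
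of type B sum to at most $\ell/R+1$.
\end{lem}

\begin{proof}
Apply Proposition~\ref{prop:detour} with $w=3$. Let $\alpha_i$ run from
$x_{i-1}$ to $x_i$, and let $U_i=V_i^1$ be the middle hyperplane of $c_i$. It
is a tree, whose edges we identify with the squares through which it passes.
The hyperplanes crossing $U_i$ are pairwise disjoint, and each crosses it in
one square.

\textbf{Inner squares:} Call a square of $U_i$ \emph{marked} if the other
hyperplane through it belongs to $c_i^\perp$. Call it \emph{inner} if it lies
strictly between two marked squares of $U_i$. An inner square is marked, since
its other hyperplane separates two members of $c_i^\perp$. Every square between
two inner squares is inner.

We claim that an inner square $\sigma$ lies in a 4-gon. Let $p$ be the vertex
of $\sigma$ that is the center of a polygon. The edge of $\sigma$ at $p$ dual
to $U_i$ lies in a second marked square. These two squares supply distinct
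edges $\varepsilon,\varepsilon'$ at $p$ dual to hyperplanes
$H,H'\in c_i^\perp$. Let $V$ be whichever of $V_i^0,V_i^2$ is on the same side
of $U_i$ as $p$. Take the first edge of a shortest edge path from $p$ to the
other side of $V$. Its dual hyperplane is $V$ or separates $p$ from $V$. That
hyperplane thus differs from $U_i$ and crosses $H$ and $H'$, so the edge spans
squares with $\varepsilon$ and $\varepsilon'$. The link of $p$ therefore
contains a 4-cycle, which proves the claim.

\textbf{Truncating the detour:} Let $y_i$ be the vertex separated from $o$ by
exactly those hyperplanes of depth at most $\rho+1$ that separate $o$ from
$x_i$. Any of these with depth $\rho+1$ is dual to an edge at $y_i$. In
particular, $y_{i-1}$ and $y_i$ lie on the same side of the carrier of $U_i$,
and the geodesic joining them runs along a row of squares
$\sigma_1,\dots,\sigma_k$ of $U_i$.

The hyperplanes crossing this geodesic meet $\alpha_i$ and have depth at most
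$\rho+1$. One of depth $\rho+1$ is dual to an edge at $y_{i-1}$ or $y_i$, and
so crosses $U_i$ in $\sigma_1$ or $\sigma_k$. By
Proposition~\ref{prop:detour}(2), the squares $\sigma_2,\dots,\sigma_{k-1}$ are
marked. Consequently:
\begin{enumerate}
\item[(a)] Either $d_1(y_{i-1},y_i)\leq4$, or each of $y_{i-1},y_i$ is within
distance 2 of an inner square of $U_i$.
\end{enumerate}
If $i$ is not a break, then $V_{i+1}^0$ and $V_{i+1}^2$ belong to $c_i^\perp$
and lie on opposite sides of $U_{i+1}$, and symmetrically. Thus:
\begin{enumerate}
\item[(b)] If $i<m$ is not a break, then $U_i$ and $U_{i+1}$ cross in a square
$\tau_i$ that contains $y_i$ and is inner for both.
\end{enumerate}

The breaks cut $\{1,\dots,m\}$ into $\brk+1$ intervals. Consider one of them,
$\{i,\dots,i'\}$. If $i=i'$ and $d_1(y_{i-1},y_i)\leq4$, let the corresponding
$g_j$ be trivial. Otherwise, (a) and (b) give a sequence of rows of inner
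squares, one in each of $U_i,\dots,U_{i'}$. Consecutive rows share the end
squares $\tau_i,\dots,\tau_{i'-1}$. The first row starts within distance 4 of
$y_{i-1}$, and the last ends within distance 4 of $y_{i'}$.

\textbf{Reading the rows:} Each square contains exactly one vertex of $Go$. Let
$g_j$ be the element read by following these vertices along the rows.
Consecutive squares in a row share either half of a side of a polygon, or an
edge ending at a center. In the first case, they have the same vertex in $Go$,
and their 4-gons share a letter. In the second, they lie in the same 4-gon, and
their vertices are joined by a side of it parallel to the row.

The families (A) and (B) have no letter in common, so all of the 4-gons met
belong to one family. If this is (A), then $g_j$ has type A. If it is (B), then
the sides crossed by the hyperplane of a given row all carry the same letter
$b_l$, and the letters read along that row are among
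$b_{l-1}^{\pm1},b_{l+1}^{\pm1}$. So $g_j$ has type B and weight $i'-i+1$. These
weights sum to at most $m$.

Finally, since the $z$-line is convex, $y_0$ and $y_m$ are its two vertices at
distance $\rho+1$ from $o$. They are within distance 1 of $z^{-h}$ and $z^h$,
where $h=\lfloor(\rho+1)/2\rfloor\geq R/2$. The gaps between the ends of
successive sequences of rows give the elements $f_j$.
\end{proof}

The group $Q$ is an HNN extension of
$P=\langle t,\kappa,a_1,\dots,a_{q-1}\rangle$, with stable letter $z$
conjugating $t$ to $a_{q-1}$. Its Cayley graph maps to the Bass--Serre tree.
This map sends the edge from $g$ to $gz$ to the edge $g\langle t\rangle$, and
collapses edges with other labels. The edges $E_i=z^i\langle t\rangle$ form the
axis of $z$.

\begin{lem}\label{lem:crossing}
A path in the Cayley graph of $Q$ labeled by a product of $m\geq1$ powers of
the words $\pi(k_j)$ crosses at most $Cm^{1/q}$ of the edges $E_i$.
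\end{lem}

\begin{proof}
The polynomials $p_i(u)=\binom{u+i-2}{i-1}$ satisfy $p_1=1$ and
$p_i(u+1)-p_i(u)=p_{i-1}(u+1)$. Hence $Q$ acts on $\Z^2$, on the right, by
\[(u,x)t=(u+1,x),\quad(u,x)\kappa=(u,-x),\quad(u,x)a_i=(u+1,x+p_i(u)).\]
Each $\pi(k_j)$ preserves the line $u=0$ and acts on it as a reflection. Every
power of $\pi(k_j)$ therefore changes $|x|$ by at most $C$ on that line.

Let $g_0$ be the initial vertex of the path, and put $(u_0,x_0)=(0,0)g_0^{-1}$.
For $g\in Q$, let $\chi(g)$ be the second coordinate of $(u_0,x_0)g$. By the
previous paragraph, $|\chi(g)|\leq Cm$ at every vertex $g$ of the path. If the
path crosses $E_i$, then it has a vertex $z^it^l$, and so
$|\chi(z^i)|=|\chi(z^it^l)|\leq Cm$.

Since $\chi(z^{i+1})-\chi(z^i)=p_q(u_0+i)$, the function $i\mapsto\chi(z^i)$ is
a polynomial of degree $q$ with leading coefficient $1/q!$. The image of the
path in the tree is connected, so the edges $E_i$ that it crosses are
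consecutive. Suppose that there are $L\geq1$ of them, and put
$s=\lfloor(L-1)/q\rfloor$. The $q$th finite difference of the polynomial with
step $s$ equals $s^q$. Evaluating it within the crossed interval gives
$s^q\leq2^qCm$, as required.
\end{proof}

\begin{prop}\label{prop:lower}
For all $\lambda,\mu$, we have $n^{3-1/q}\preceq\Div_{\lambda,\mu}$.
\end{prop}

\begin{proof}
Consider a path from $z^{-n}$ to $z^n$ that avoids $B(o,2\lambda n-\mu)$.
Replace it by an edge path at bounded distance from it, of comparable length
$\ell$. For large $n$, Lemma~\ref{lem:factorization} applies with
$R=\lfloor\lambda n/4\rfloor$. Applying $\pi$ to the factorization gives a path
from $z^{-h}$ to $z^h$ in the Cayley graph of $Q$, which must cross $2h\geq R$
of the edges $E_i$.

Each $f_j$ accounts for at most $C$ of these edges. A factor of type A maps
into $P$ and accounts for none. At most one of $i-1,i+1$ is divisible by 4, so
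$\pi\langle b_{i-1},b_{i+1}\rangle$ is trivial or is generated by one
$\pi(k_j)$. By Lemma~\ref{lem:crossing}, a factor of type B and weight $m_j$
accounts for at most $Cm_j^{1/q}$ edges.

Put $\theta=1+\ell/R^2$, so that $\brk+1\leq12\theta$ and
$\sum_jm_j\leq R\theta$. By H\"older's inequality,
\[R\leq C(\brk+2)+C(\brk+1)^{1-1/q}\Big(\sum_jm_j\Big)^{1/q}
\leq C\theta R^{1/q}.\]
Hence $\ell\geq R^{3-1/q}/C-R^2$, and the proposition follows.
\end{proof}

\subsection{The order of thickness}

\begin{proof}[Proof of Theorem~\ref{thm:exotic}]
By Lemma~\ref{lem:cat0}, $G$ acts freely and cocompactly on a CAT(0) square
complex. By Propositions~\ref{prop:upper} and~\ref{prop:lower}, its divergence
is $\asymp r^{3-1/q}$. Since $3-1/q>2$, Proposition~\ref{prop:BD} shows that
$G$ is neither strongly thick nor strongly algebraically thick of order at most
1.

Let $Z\subseteq G\backslash\X$ be the union of the closed 2-cells
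$[b_i,b_{i+1}]$, for $i<174$, and the closed subdivided 2-cell
$\kappa^{-1}b_4W_1'$. The padding words other than $W_1'$ use no $b_i$ with
$i\leq174$. The description of the links in the proof of Lemma~\ref{lem:cat0}
therefore shows that the links of $Z$ are induced subgraphs. So $Z$ is locally
convex, and $H=\pi_1Z$ is a quasiconvex subgroup of $G$. Eliminating the
generator $\kappa$ shows that $H$ is the right-angled Artin group on the path
$b_1,\dots,b_{174}$. It is strongly algebraically thick of order at most 1
relative to its subgroups $\langle b_i,b_{i+1}\rangle\cong\Z^2$.

Now consider the quasiconvex subgroups
\[\langle t,\kappa\rangle,\quad H,\quad\langle b_{174},b_{175}\rangle,\quad
\dots,\quad\langle b_{4J-1},b_{4J}\rangle.\]
All except $H$ are isomorphic to $\Z^2$. Since $\kappa\in H$, consecutive terms
have infinite intersection. These intersections are finitely generated abelian,
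and hence coarsely connected. The group generated by the list contains $t$ and
$K$, so it is $G$. Thus $G$ is strongly algebraically thick of order 2.
\end{proof}

\end{document}
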